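\documentclass[fp,twocolumn]{jpsj3}
\usepackage{txfonts}

\title{Absence of a Phase Transition in a Two-dimensional $RP^3$ Model with a Large Vortex Core Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abst{We study analytically the $RP^3$ gauge model on the square lattice. It has the symmetry and the $Z_2$ vortices of the effective model for the triangular lattice Heisenberg antiferromagnet, with a spin coupling $J$ and a finite vortex core energy $E$. We prove that the free energy is real-analytic, and that all local correlations, including that of the vortex density, decay exponentially whenever the vortex fugacity is below $\exp[-(4\pi+o(1))J/T]$. Hence there is no transition at low temperatures if $E>4\pi J$, and there is no transition at any $T>0$ if $E/J$ exceeds an absolute constant. A $Z_2$-vortex transition is therefore not a universal consequence of the topology of the order parameter space. The proof starts from a recent bound on the magnetization of the $O(4)$ model. It does not cover the biquadratic Hamiltonian used in simulations.}

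\begin{document}
\maketitle

\section{Introduction}

Competing interactions often drive Heisenberg spins into a noncollinear arrangement, such as the 120 degree structure of the triangular lattice antiferromagnet. The orientation of this structure is an element of $SO(3)\simeq RP^3$, whose fundamental group is $Z_2$. Kawamura and Miyashita proposed that the corresponding vortices bind in pairs below a temperature $T_v>0$ \cite{KM}, as in the Berezinskii--Kosterlitz--Thouless transition. In the later form of this scenario, the spin correlation length stays finite at $T_v$, a separate vortex length diverges, and the free energy has an essential singularity \cite{KYO}.

Okubo and Kawashima tested the scenario in the biquadratic $RP^3$ model with coupling $\tilde J$, for sizes up to $L=16384$ \cite{OK}. They relied on the expectation that the transition, if present, occurs in every model with this symmetry. Assuming that it exists, they obtained $T_v/\tilde J\simeq0.25$. They left its existence undecided, because the spin correlation length exceeded their largest size. For the related $RP^2$ model, renormalization group arguments \cite{Has,Cat} and tensor network calculations \cite{UO,Bur} favor a crossover.

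Rigorous progress has so far concerned the spin correlations. Exponential decay at every temperature was recently proved for the $O(n)$ models with $n\ge3$ \cite{OAI,DHY}, and it survives a weak anisotropy \cite{Pei}. Oshikawa reported a proof that the order parameter correlations of the $RP^2$ and $RP^3$ models decay faster than any power \cite{Osh}. As he points out, such a bound neither establishes analyticity of the free energy nor excludes the above scenario. Symmetry alone cannot give analyticity, since suitable nonlinear interactions produce first-order transitions \cite{vES}.

In this study, we control the free energy and the vortex correlations themselves, in the $RP^3$ model with an adjustable vortex core energy. We prove that, for a sufficiently large but finite core energy, there is no thermodynamic singularity of any order at any positive temperature. To our knowledge, this is the first such result for a two-dimensional non-Abelian model with thermally excited $Z_2$ vortices.

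In Sec.~\ref{sec:model}, we define the model and state the estimate from which we start. Section~\ref{sec:results} contains the theorem and its proof. In Sec.~\ref{sec:conc}, we discuss its consequences and limitations.

\section{$RP^3$ Gauge Model and Its Relationship with the Biquadratic and $O(4)$ Models}\label{sec:model}

We place four-component unit vectors $\vec S_i$ on the sites of the square lattice and variables $\sigma_{ij}=\pm1$ on its bonds. The Hamiltonian is
\begin{equation}
\mathcal H=-J\sum_{\langle i,j\rangle}\sigma_{ij}\,\vec S_i\cdot\vec S_j+E\sum_p n_p,\label{eq:H}
\end{equation}
where $n_p=(1-\prod_{\partial p}\sigma_{ij})/2$ is the vortex number of the plaquette $p$. This is the standard gauge formulation of the projective models \cite{SSD,Has,Cat}. Reversing $\vec S_i$ together with the four adjacent $\sigma_{ij}$ leaves $\mathcal H$ unchanged, so the physical spin is a point of $RP^3$.

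The global symmetry is the same $SO(3)\times SO(3)$ as that of the biquadratic model $-\tilde J\sum(\vec S_i\cdot\vec S_j)^2$. The spin-wave stiffnesses agree for $J=2\tilde J$, and $n_p$ is the vortex number of Ref.~\citen{OK} with $\sigma_{ij}$ in place of $\mathrm{sign}\,\vec S_i\cdot\vec S_j$. We write
\begin{equation}
\beta=J/T,\qquad y=e^{-E/T}.
\end{equation}
Let $Z_\Lambda$ be the partition function of a square $\Lambda$ with free boundaries, and let $p(\beta,y)$ be the limit of $\log Z_\Lambda$ per site. A \emph{local observable} is a bounded gauge-invariant function of finitely many variables, such as $n_p$ or $S_i^aS_i^b$. We denote covariances by $\langle A;A'\rangle$ and measure distances in the maximum norm.

At $y=0$, the model reduces to the $O(4)$ ferromagnet. Consider this ferromagnet on a finite set, with weight $\exp(\sum b_{ij}\vec S_i\cdot\vec S_j)$, arbitrary couplings $b_{ij}\in[0,\beta]$, and some spins fixed. If all fixed spins are at distance at least $d$ from $i$, then
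\begin{align}
|\langle S_i^a\rangle|&\le A_*e^{-d/\Xi},\notag\\
\Xi&=\exp\Bigl[\pi\beta+C_*\sqrt{(1+\beta)\log(2+\beta)}\Bigr],\label{eq:input}
\end{align}
with absolute constants $A_*$ and $C_*$. This is the isotropic case of Theorem~1.5(i) of Ref.~\citen{Pei}, derived there from estimates proved in Ref.~\citen{O4}. Both are unrefereed preprints. Equation~\eqref{eq:input} is the only recent result that we use.

Two difficulties separate Eq.~\eqref{eq:input} from our goal. First, it says nothing about rotation-invariant quantities such as the energy. Second, a vortex is not a local perturbation, since it changes the flux through every loop around it. As in the duality for Ising matter \cite{Weg}, $y$ acts as a magnetic field on a two-phase system whose coexistence line is $y=0$. We handle the first difficulty by correlation inequalities and the second by a Pirogov--Sinai argument \cite{PS,BI}.

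\section{Results}\label{sec:results}

\noindent\textbf{Theorem.} \textit{There are a constant $\beta_1>0$ and a function $y_0(\beta)>0$, bounded away from zero on bounded intervals and equal to $e^{-(4\pi+o(1))\beta}$ as $\beta\to\infty$, with the following property. Suppose that}
\[
\text{(a) } 0<y\le y_0(\beta)\quad\text{or}\quad\text{(b) } \beta\le\beta_1,\ 0<y\le1 .
\]
\begin{itemize}
\item[(i)] \textit{The function $p$ is real-analytic at $(\beta,y)$.}
\item[(ii)] \textit{The free-boundary states converge along a sequence of squares. In the limit, local observables with supports at distance $d$ satisfy $|\langle A;A'\rangle|\le Ce^{-d/R}$. Here $R=R(\beta)=e^{(2\pi+o(1))\beta}$ in case (a), and $R=1$ in case (b). The constant $C$ depends only on $\beta$, $y$, and the norms and support diameters of $A$ and $A'$.}
\item[(iii)] \textit{In case (a), the vortex density $n_v=y\,\partial_yp$ is at least $c(\beta)y$, with $c(\beta)>0$.}
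\end{itemize}

\noindent\textbf{Corollary.} \textit{If $E>4\pi J$, statements (i) and (ii) hold at all sufficiently low temperatures. There is an absolute constant $C_0$ such that, for $E\ge C_0J$, they hold at every $T>0$.}

\medskip
Indeed, $y=e^{-\beta E/J}$, and $\log[1/y_0(\beta)]\le C_0\beta$ for $\beta\ge\beta_1$ with a suitable $C_0$. Case (b) covers $\beta\le\beta_1$.

Statement (iii) shows that the vortex density is of first order in the fugacity, whereas bound pairs alone would give order $y^2$. Since the partition function on a torus is even in $y$, it also shows that $y=0$ is a singular line. The theorem thus cannot be obtained by a power series about the $O(4)$ model.

\subsection{Boundary independence of the $O(4)$ energy}

\noindent\textbf{Lemma 1.} \textit{Fix $0<\varepsilon<1$. There is an integer $R(\beta)\ge2$, bounded on bounded intervals and equal to $e^{(2\pi+o(1))\beta}$, with the following property. Consider the $O(4)$ ferromagnet with couplings in $[0,\beta]$, in a finite region containing all sites at distance less than $R$ from $i$. For a neighbor $j$ of $i$, the expectation $\langle\vec S_i\cdot\vec S_j\rangle$ varies by at most $\varepsilon/(2\beta R)$ when the spins outside the region are varied.}

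\medskip
\noindent\textit{Proof.} It suffices to treat large $\beta$, because the statement for one $\beta$ implies it for smaller values with the same $R$. Set
\[
\ell=\lceil\beta^2\Xi\rceil,\quad h=\lceil\beta^3\ell\rceil,\quad R=(h+2)\ell .
\]
By Eq.~\eqref{eq:input}, the magnetization at distance at least $\ell/3$ from all fixed spins is at most $\ell^{-5}$. By conditioning, we may take the region to be a box of $(2h+1)^2$ \emph{cells} of side $\ell$, with $i$ in the central cell. The \emph{level} of a cell is its distance from the central one, in units of cells. In this proof, $C$ denotes absolute constants.

\emph{Step 1: correlation inequalities.} Write $(S^1,S^2)=u(\cos\theta,\sin\theta)$ and $(S^3,S^4)=v(\cos\phi,\sin\phi)$. Call a function \emph{$u$-positive} if it is a polynomial in the $u_z$ whose coefficients are absolutely convergent series in the $\cos(\sum_z n_z\theta_z)$ with nonnegative coefficients. Define \emph{$v$-positive} in the same way.

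Call a measure \emph{positive} if the exponent of its Boltzmann weight is a $u$-positive plus a $v$-positive function, and its a priori measure is a product of the following factors. Each angle is uniform on the circle or on $\{0,\pi\}$. Each pair $(u_z,v_z)$ is distributed on a set along which $u_z$ is nondecreasing and $v_z$ is nonincreasing. For $u$-positive $A,A'$ and $v$-positive $B$, such a measure satisfies
\begin{equation}
\langle A\rangle\ge0,\quad\langle A;A'\rangle\ge0,\quad\langle A;B\rangle\le0.\label{eq:ineq}
\end{equation}

These inequalities are due to Dunlop and to Kunz, Pfister, and Vuillermot \cite{Dun,KPV}. We recall the argument. At fixed moduli, the $\theta$ and $\phi$ systems are independent, and Ginibre's inequalities \cite{Gin} apply to each. Thus the conditional expectations of $A$ and $B$ increase with $u$ and with $v$, respectively. Moreover, the logarithms of the two angular partition functions have nonnegative mixed derivatives in distinct moduli. The law of the moduli therefore satisfies the FKG condition \cite{FKG}, and Eq.~\eqref{eq:ineq} follows.

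In particular, we may add a field along $S^1$ or $S^3$ and send it to infinity. Fixing spins to $(1,0,0,0)$ then increases $\langle A\rangle$, and fixing them to $(0,0,1,0)$ decreases it.

\emph{Step 2: removing the boundary frustration.} We use the sign clusters of Refs.~\citen{Wol} and \citen{CC}. Given the spins, declare a bond $\langle z,z'\rangle$ \emph{$a$-open} with probability $1-\exp[-2b_{zz'}\max(S_z^aS_{z'}^a,0)]$, independently for all bonds and all $a=1,\dots,4$.

Let $\Gamma^1$ consist of the exterior of the box and all sites joined to it by 1-open paths. Let $\Gamma^2$ consist of $\Gamma^1$, its nearest neighbors, and all sites joined to these by 2-open paths. Define $\Gamma^3\subset\Gamma^4$ in the same way. Reveal these four sets and the values of $S^a$ on $\Gamma^a$.

A bond that is not $a$-open contributes the weight $\exp(-b_{zz'}|S_z^aS_{z'}^a|)$. The unrevealed components therefore keep their mutual couplings and acquire terms $-c|S^a_z|$, with $c\ge0$, next to $\Gamma^a$. We claim that their law is positive, when $u$, $v$, and the angles are formed from the unrevealed components.

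On $\Gamma^2\setminus\Gamma^1$, we have $\theta_z\in\{0,\pi\}$. Hence every remaining coupling in the first plane has the form $b\,u_zu_{z'}\cos(\theta_z-\theta_{z'})$. The terms $-c|S_z^1|=-cu_z$ occur only on $\Gamma^2\setminus\Gamma^1$, and we absorb them into the a priori measure. The terms $-c|S^2_z|$ are $u$-positive up to a similar one-site term, because
\[
-|\sin\theta|=-\frac2\pi+\frac4\pi\sum_{n\ge1}\frac{\cos2n\theta}{4n^2-1}.
\]
The second plane is treated identically, and $u_z^2+v_z^2$ is fixed at each site. This proves the claim.

We also need the \emph{exploration confined to levels above $k$}, which uses only the sites and bonds at those levels and the exterior. Suppose that $s$ bonds lead from the revealed sets to level $k$. On these bonds, delete the couplings that involve a revealed component. This changes the conditional density by a factor of at most $e^{8\beta s}$. The resulting measure is positive by the same argument, and we call it $\mu_k$.

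\emph{Step 3: crossings are rare.} A cell is \emph{crossed} if, for some $a$, an $a$-open path leads from it to a site at distance $\ell$ from it. This event is decided within the surrounding $3\times3$ cells.

Take $m$ cells at levels below $k$ whose $3\times3$ neighborhoods are disjoint, and fix $a$. For each cell, specify the first and last bonds of a self-avoiding crossing path, in at most $C\ell^3$ ways. Let $z$ and $z'$ be the second and the penultimate site of the path. Given the spins, the two bonds are open with probability at most $4\beta^2|S_z^aS_{z'}^a|$, independently of the rest of the path.

Under $\mu_k$, conditionally on the remaining spin variables, the unrevealed signs of $S^a$ form a zero-field Ising ferromagnet. The $a$-open bonds are its Fortuin--Kasteleyn bonds. The probability that all $m$ cells are crossed in component $a$ is therefore at most
\begin{equation}
(C\beta^2\ell^3)^m\max\Bigl\langle\prod S_z^aS_{z'}^a\Bigr\rangle.\label{eq:cross}
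\end{equation}

Expanding the product into cosines and using Eq.~\eqref{eq:ineq}, we see that the expectation for $a=2$ is bounded by that for $a=1$. For $a=1$, fix to $(1,0,0,0)$ the spins at the sites $z'$ and on the boundaries of the squares of radius $\lfloor\ell/2\rfloor$ about the sites $z$. This increases the expectation and factorizes it, giving the bound $\ell^{-5m}$. The cases $a=3,4$ are symmetric. Thus Eq.~\eqref{eq:cross} is at most $\ell^{-m}$.

Among $N$ crossed cells, at least $N/36$ have disjoint neighborhoods and a common $a$. For any $N$ given cells at levels below $k$, we conclude that
\begin{equation}
\mu_k(\text{all are crossed})\le4\cdot2^N\ell^{-N/36}.\label{eq:peierls}
\end{equation}

\emph{Step 4: the exploration stays away from the center.} Count the cells at levels $h-1$ and $h$ as crossed. Let $\mathcal C$ be the set of crossed cells joined to level $h$ by a chain of crossed cells with steps of length at most 3. A site on an open path lies in a crossed cell if it is at distance at least $2\ell$ from an end of the path. Hence every $\Gamma^a$, inside the box, stays within three cells of $\mathcal C$.

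Let $N_k$ be the number of cells of $\mathcal C$ at levels at most $k$. Fix $3\le k\le h-4$ and consider the event
\[
N_{k+4}-N_{k-3}=n,\qquad N_{k-3}>Mn .
\]
It is empty for $n=0$. For $n\ge1$, it forces $s\le C\ell n$ in the exploration confined to levels above $k$. It also forces $N>Mn$ crossed cells at levels at most $k-3$ to be attached by chains to $n$ other cells. There are at most $(2h+1)^{2n}C^{n+N}$ such arrangements. Conditioning on the confined exploration and using Eq.~\eqref{eq:peierls}, we bound the probability of the event by
\[
e^{C\beta\ell n}(2h+1)^{2n}\sum_{N>Mn}C^{n+N}\ell^{-N/36}\le e^{-\ell n},
\]
if $M$ is a sufficiently large absolute multiple of $\beta\ell$.

With probability at least $1-2he^{-\ell}$, we therefore have $N_{k-3}\le N_{k+4}M/(M+1)$ for all these $k$. Since $h/M$ is of order $\beta^2$ and $\log h=O(\beta)$, iteration gives $N_6<1$. The sets $\Gamma^a$ then avoid the levels $0,\dots,3$.

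\emph{Step 5: comparison.} Condition on a complete exploration that avoids these levels. The conditional measure is positive. Put $e_u=S_i^1S_j^1+S_i^2S_j^2$ and $e_v=\vec S_i\cdot\vec S_j-e_u$. Let $\langle\cdot\rangle_+$ refer to the square of radius $\ell$ about $i$, with its boundary fixed to $(1,0,0,0)$. By Step 1 and the symmetry exchanging the two planes, the conditional expectations of both $e_u$ and $e_v$ lie between $\langle e_v\rangle_+$ and $\langle e_u\rangle_+$.

With $S^\pm=(S^1\pm S^3)/\sqrt2$, the symmetry between $S^2$ and $S^4$ gives
\begin{align*}
\langle e_u-e_v\rangle_+&=\langle S_i^+S_j^-+S_i^-S_j^+\rangle_+\\
&\le\langle S_i^+\rangle_++\langle S_j^+\rangle_+\le\sqrt2\,\ell^{-5}.
\end{align*}
The first inequality holds because the signs of $S^+$ form, conditionally, an Ising ferromagnet in a nonnegative field. The variation of $\langle\vec S_i\cdot\vec S_j\rangle$ is thus at most $3\ell^{-5}+8he^{-\ell}$. Since $R=O(\beta^3\ell^2)$, this is below $\varepsilon/(2\beta R)$ for large $\beta$. \hfill$\Box$

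\subsection{Polymer representation with vortices}

We now return to the model \eqref{eq:H} and set $y_0=\varepsilon/(2R^2)$. Let $\Lambda$ be a square made of $R\times R$ \emph{blocks}, with $R=1$ in case (b). Sizes and distances are now counted in blocks. Each plaquette is attached to the block containing its lower left corner.

For every rectangle $W$ of blocks, let $\psi_W$ be a complex local observable supported in $W$, with $|\psi_W|\le r^{|W|}$ and $r\le\varepsilon$. We denote by $Z_\Lambda[\psi]$ the partition function with $\prod_W(1+\psi_W)$ inserted.

A \emph{polymer} $P$ is a set of blocks connected through common sides. Its \emph{holes} are the finite components of its complement, where diagonal neighbors count as adjacent. Its \emph{hull} $\bar P$ is the union of $P$ and its holes. Two disjoint polymers either have disjoint hulls, or the hull of one lies in a hole of the other. Let $q$ be the parity of the number of vortices attached to $P$, and let $\pi=(\pi_H)$ list the corresponding parities of its holes $H$.

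\medskip
\noindent\textbf{Lemma 2.} \textit{Given $\delta>0$, we can choose $\varepsilon$ and $\beta_1$, depending only on $\delta$, so that the following holds. Up to a positive factor independent of $\psi$, $Z_\Lambda[\psi]$ is the sum of $\prod_Pw(P;q,\pi)$ over families of disjoint polymers and their parities $q$. In case (a), all vortices belong to polymers. In case (b), we also average over independent vortices, of probability $y/(1+y)$, on the plaquettes attached to the other sites. The weights have three properties.}
\begin{itemize}
\item[(W1)] \textit{$\sum_q|w(P;q,\pi)|\le\delta^{|P|}$.}
\item[(W2)] \textit{$w$ depends polynomially on the $\psi_W$ with $W\subset P$ and on no others. It is nonnegative at $\psi=0$ and differs from that value by at most $C(|P|)\,r$. It is independent of $\Lambda$ unless $P$ touches the boundary.}
\item[(W3)] \textit{In case (a), at $\psi=0$, every $11\times11$ square $Q\subset\Lambda$ satisfies $w(Q;1)\ge c(\beta)y$ and $w(Q;0)\ge c(\beta)y^2$.}
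\end{itemize}

\noindent\textit{Proof.} We first treat case (a), by a block decoupling in the spirit of Ref.~\citen{OP}. With free boundaries, each vortex configuration corresponds to exactly one gauge class of $\sigma$. Fix this configuration and expand $\prod(1+\psi_W)$. The \emph{initial defects} are the selected factors $\psi_W$, with support $W$, and the blocks carrying vortices, with the surrounding $3\times3$ blocks as support. All sets are truncated to $\Lambda$.

\emph{Cutting a face.} A \emph{face} $F$ is the set of $R$ bonds between two adjacent blocks. Let $F^+$ be the $3\times4$ rectangle of blocks around it. Suppose that $F^+$ meets the support of no defect. Then $\sigma$ is a pure gauge on $F^+$.

Integrate over the spins at less than $R$ lattice spacings from the two blocks, once with $F$ present and once with $F$ deleted. The logarithm of the ratio is $\beta$ times an integral, over a coupling parameter in $[0,1]$, of $R$ bond expectations. By Lemma~1, it varies by at most $\varepsilon/2$ with the surrounding spins. The ratio can thus be written as
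\begin{equation}
c_F(1+g_F),\qquad0\le g_F\le\varepsilon.\label{eq:cut}
\end{equation}
Here $c_F$ is the minimum of the ratio, which depends only on which faces in $F^+$ have already been deleted. The function $g_F$ is gauge invariant and supported in $F^+$.

We go through the faces in a fixed order, independent of $\Lambda$. If $F^+$ meets the support of an existing defect, we \emph{keep} $F$ and put $c_F=1$. Otherwise, we delete $F$ by means of Eq.~\eqref{eq:cut} and expand $1+g_F$. The term $g_F$ is a new defect with support $F^+$. This gives an exact sum over sets of defects. Let $c_F^0$ be the constants in the term with no defects.

\emph{Factorization.} The \emph{halo} of a defect is the set of blocks within distance 4 of its support. We merge overlapping halos to form polymers. If $F^+$ meets the support of a defect, or contains a face kept because of it, then $F^+$ lies in its halo. Consequently, all restrictions on the defects, all kept faces, and all changes of $c_F$ from $c_F^0$ are internal to single polymers.

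Divide the sum by $\prod_Fc_F^0\prod_BZ_B$, where $Z_B$ is the partition function of an isolated vortex-free block. A polymer with a given set of defects and $N$ vortices then contributes
\begin{equation}
y^N\rho\,I,\qquad\rho=\prod_{F^+\subset P}\frac{c_F}{c_F^0}\prod_{B\in P}Z_B^{-1}.\label{eq:w}
\end{equation}
Here $I$ is the integral, over the spins in $P$, of the defect functions times the Boltzmann factor of the undeleted bonds. By gauge invariance, $I$ depends on $\sigma$ only through the vortices of $P$ and the fluxes $\pi_H$ through its holes. Summing Eq.~\eqref{eq:w} over the defect sets with given $P$ and $q$ defines $w$.

\emph{Bounds.} Let $Z'$ be the ferromagnetic partition function of $P$ with the undeleted bonds. Every monomial in the $\vec S_i\cdot\vec S_j$ has a nonnegative integral, so the partition function with any $\sigma$ is at most $Z'$. Hence $|I|$ is at most $Z'$ times the product of the maxima of the defect functions.

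We next show that $\rho Z'\le(1+\varepsilon)^{2|P|}$. Take the ferromagnet on $P$ alone, with all its internal faces present, and call its partition function $Z_P$. Apply Eq.~\eqref{eq:cut} to it in the fixed order, in two ways. Skipping the kept faces and using $g_F\ge0$ gives the first inequality below. Deleting all faces and using $g_F\le\varepsilon$ gives the second:
\[
Z'\prod_F\tilde c_F\le Z_P\le(1+\varepsilon)^{2|P|}\prod_F\tilde c_F^{\,0}\prod_{B\in P}Z_B .
\]
The tildes denote the constants of the isolated system. They agree with $c_F$ and $c_F^0$ when $F^+\subset P$. Otherwise $F^+$ contains no kept face, and $\tilde c_F=\tilde c_F^{\,0}$. This proves the bound on $\rho Z'$.

The total fugacity of the nonempty vortex sets in one block is $(1+y)^{R^2}-1\le\varepsilon$. Assign size $|W|$ to $\psi_W$ and size 1 to every other defect. A defect of size $s$ then costs at most $\varepsilon^s$, and its halo has at most $132s$ blocks. Using half of each exponent for the covering of $P$ and half for the sum over defects, we obtain
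\[
\sum_q|w|\le\bigl[(1+\varepsilon)^2\varepsilon^{1/264}e^{C\sqrt\varepsilon}\bigr]^{|P|},
\]
with an absolute $C$. This gives (W1) for small $\varepsilon$. Property (W2) follows from the construction. For (W3), retain only the term with one vortex, or two vortices, in the central block of $Q$. Apart from the fugacity, its factors lie between positive constants depending only on $\beta$.

\emph{Case (b).} Choose $\beta_1$ with $e^{2\beta_1}-1=\varepsilon$. For every bond and every $\sigma$, we have $e^{\beta\sigma_{ij}\vec S_i\cdot\vec S_j}=e^{-\beta}(1+g)$ with $0\le g\le\varepsilon$. We expand all these factors and regard only the $g$ and the $\psi_W$ as defects. After division by $1+y$ per plaquette, the vortices are independent, and we average those attached to $P$ into its weight. The same counting gives (W1) and (W2). \hfill$\Box$

\subsection{Absence of zeros}

The weights are still nonlocal, because of their dependence on $\pi$. For any set $D\subset\Lambda$ of blocks, let $Z^\pm(D)$ be the sum in Lemma~2, restricted to vortices attached to $D$ and polymers with hulls in $D$, with a factor $\pm1$ for each vortex. Then $Z_\Lambda[\psi]$ is proportional to $Z^+(\Lambda)$. Put
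\[
m(D)=Z^-(D)/Z^+(D).
\]
A block $x$ outside all polymers contributes $1$ to $Z^+$ and $t_x$ to $Z^-$. Here $t_x=(1-y)/(1+y)$ in case (b), if a plaquette is attached to $x$, and $t_x=1$ otherwise.

Let $Q_x$ be the $11\times11$ square with lower left block $x$. Let $\nu(D)$ be the number of $x\in D$ with $Q_x\not\subset D$.

\medskip
\noindent\textbf{Lemma 3.} \textit{Let $\delta$ be a sufficiently small absolute constant. For each $(\beta,y)$ in case (a) or (b), there are $\eta,r>0$, independent of $\Lambda$, such that every $D\subset\Lambda$ satisfies}
\[
Z^+(D)\ne0,\qquad|m(D)|\le e^{\eta\nu(D)}.
\]

\noindent\textit{Proof.} In case (a), let $\kappa\in(0,1]$ be a lower bound for both weights in (W3). In case (b), let $\kappa=y$. Set $\eta=\kappa e^{-121}$. We use induction on $|D|$, the empty set being trivial.

\emph{Convergence in $D$.} The configurations in a hole $H$ with parity $\pi_H$ sum to $Z^+(H)[1+(-1)^{\pi_H}m(H)]/2$. A polymer together with the contents of its holes therefore contributes $K^\pm(P)\prod_HZ^+(H)$ to $Z^\pm$, where
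\begin{align*}
K^\pm(P)=\sum_{q,\pi}&(\pm1)^{q+\sum_H\pi_H}\,w(P;q,\pi)\\
&\times\prod_H\frac{1+(-1)^{\pi_H}m(H)}2 .
\end{align*}
There are at most $|P|$ holes, and $\sum_H\nu(H)\le121|P|$. For $\bar P\subset D$, the induction hypothesis and (W1) give
\begin{equation}
|K^\pm(P)|\le(2e\delta)^{|P|}.\label{eq:K}
\end{equation}
Iterating inside the holes, we see that $Z^+(D')$, for any $D'\subset D$, is the partition function of an ordinary gas of disjoint polymers with hulls in $D'$ and activities $K^+$.

For small $\delta$, the Koteck\'y--Preiss theorem \cite{KP} applies. It gives $Z^+(D')\ne0$ and $\log Z^+(D')=\sum_\gamma\varphi(\gamma)$. Here $\gamma$ runs over clusters of overlapping polymers, and $\varphi(\gamma)$ is a monomial in their activities. It also gives $\sum_{\gamma\ni x}|\varphi(\gamma)|e^{2\|\gamma\|}\le1/2$ for each block $x$, where $\|\gamma\|$ is the total size of the polymers.

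Each block of $\bar P$ has a block of $P$ at a distance less than $|P|$ directly to its right, or lies in $P$. Summing over this distance, we find
\begin{equation}
\sum_{\gamma:\ x\in\bar P\text{ for some }P\in\gamma}|\varphi(\gamma)|\,e^{\|\gamma\|}\le1.\label{eq:KP}
\end{equation}
It follows that, for $G\subset D$,
\begin{equation}
\bigl|\log[Z^+(D\setminus G)/Z^+(D)]\bigr|\le|G|.\label{eq:ratio}
\end{equation}

\emph{A recursion for $m$.} Let $x$ be the leftmost block in the lowest row of $D$. It cannot lie in a hole of a polymer with hull in $D$. Either it is outside all hulls, or it belongs to an outermost polymer. Using $Z^+(D\setminus P)=Z^+(D\setminus\bar P)\prod_HZ^+(H)$, we obtain
\begin{equation}
m(D)=t_x\alpha_0\,m(D\setminus x)+\sum_P\alpha_P^-\,m(D\setminus\bar P).\label{eq:rec}
\end{equation}
The sum is over $P\ni x$ with $\bar P\subset D$, and
\[
\alpha_0=\frac{Z^+(D\setminus x)}{Z^+(D)},\quad\alpha_P^\pm=K^\pm(P)\frac{Z^+(D\setminus P)}{Z^+(D)}.
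\]
The same decomposition of $Z^+(D)$ gives $\alpha_0+\sum_P\alpha_P^+=1$. Equations \eqref{eq:K} and \eqref{eq:ratio} give $|\alpha_P^\pm|\le(2e^2\delta)^{|P|}$.

Let $\chi=1$ if $Q_x\subset D$, and let $\chi=0$ otherwise. At $\psi=0$, all weights are nonnegative, so $\alpha_0\ge0$ and $|\alpha_P^-|\le\alpha_P^+$. If $\chi=1$, there is a strict gain. In case (a), $K^+(Q_x)-|K^-(Q_x)|\ge2\kappa$, and in case (b), $1-t_x\ge\kappa$. By Eq.~\eqref{eq:ratio}, we thus have at $\psi=0$
\begin{equation}
t_x|\alpha_0|+\sum_P|\alpha_P^-|\le1-\eta\chi.\label{eq:gain}
\end{equation}

The left-hand side changes by at most $\eta/4$ when $\psi$ is switched on, provided that $r$ is small enough. To see that $r$ can be chosen independently of $D$ and $\Lambda$, discard the polymers and clusters of size greater than $n$. By Eqs.~\eqref{eq:K} and \eqref{eq:KP}, the error tends to zero uniformly as $n\to\infty$. What remains is a uniformly continuous function of boundedly many weights $w$ of bounded size, since the denominators $Z^+(H)$ are at least 1 at $\psi=0$. Property (W2) then applies.

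Finally, the choice of $x$ gives
\begin{align*}
\nu(D\setminus x)&=\nu(D)-(1-\chi),\\
\nu(D\setminus\bar P)&\le\nu(D)-(1-\chi)+121|P|.
\end{align*}
Since $121\eta\le1$, a small absolute $\delta$ ensures
\begin{align*}
&\sum_P|\alpha_P^-|\bigl(e^{121\eta|P|}-1\bigr)\\
&\qquad\le121\eta\sum_{P\ni x}|P|(2e^3\delta)^{|P|}\le\eta/4 .
\end{align*}
Inserting the induction hypothesis into Eq.~\eqref{eq:rec}, we arrive at
\[
|m(D)|\le e^{\eta\nu(D)}e^{-\eta(1-\chi)}\bigl(1-\eta\chi+\eta/2\bigr).
\]
For both values of $\chi$, this is at most $e^{\eta\nu(D)}$. \hfill$\Box$

\subsection{Free energy, correlations, and vortex density}

We fix $\delta$ by Lemma~3, then $\varepsilon$ and $\beta_1$ by Lemma~2, and then $R$ by Lemma~1. The function $y_0=\varepsilon/(2R^2)$ has the properties stated in the theorem.

For (i), replace $\beta$ by $\beta+\zeta$ and $y$ by $ye^{\zeta'}$, with complex $\zeta$ and $\zeta'$. This multiplies the Boltzmann weight by one factor $1+\psi_W$ per block, where $W$ has at most $2\times2$ blocks. These factors satisfy $|\psi_W|\le r^{|W|}$ in a neighborhood of $\zeta=\zeta'=0$ that does not depend on $\Lambda$. By Lemma~3 and Eq.~\eqref{eq:KP}, $\log Z_\Lambda$ per site is analytic and uniformly bounded there. It converges for real parameters, so Vitali's theorem shows that $p$ is analytic.

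For (ii), let $|A|,|A'|\le1$ be supported in distinct rectangles $W$ and $W'$. Take $\psi_W=sA$ and $\psi_{W'}=s'A'$, and set all other $\psi$ to zero. Then $\langle A\rangle$ and $\langle A;A'\rangle$ are derivatives of $\log Z^+(\Lambda)$ at $s=s'=0$.

An activity $K^+(P)$ depends on $s$ only if $W\subset\bar P$. The cluster series for $\langle A\rangle$ therefore converges uniformly in $\Lambda$, by Eq.~\eqref{eq:KP} and Cauchy's estimate. Each of its terms is independent of $\Lambda$ for large $\Lambda$, so the states converge. A cluster that depends on both $s$ and $s'$ has $\|\gamma\|$ at least the block distance $d_b$ between $W$ and $W'$. Hence
\[
|\langle A;A'\rangle|\le r^{-|W|-|W'|}e^{-d_b},
\]
which proves (ii).

For (iii), set $\psi=0$, so that all terms of the expansion are nonnegative. Consider the terms in which a given $11\times11$ square $Q$ is an outermost polymer, with one vortex in its central block. By the proof of (W3) and Eq.~\eqref{eq:ratio}, their total probability is at least
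\[
c(\beta)y\,\frac{Z^+(\Lambda\setminus Q)}{Z^+(\Lambda)}\ge c(\beta)e^{-121}y.
\]
Dividing by the area $R^2$ of a block gives (iii). The proof of the theorem is complete.

\section{Conclusions}\label{sec:conc}

We have examined whether $Z_2$ vortices must produce a phase transition in a two-dimensional system with order parameter space $RP^3$. Starting from the magnetization bound \eqref{eq:input}, we proved that they need not. For $E\ge C_0J$, the model \eqref{eq:H} has an analytic free energy on the whole temperature axis, although vortices are present at every $T>0$. This excludes first-order and continuous transitions, and also the essential singularity of the binding--unbinding scenario, which would be difficult to exclude numerically. For $E>4\pi J$, the same conclusion holds at all sufficiently low temperatures.

The decay length of the vortex density correlation is at most $\exp[(2\pi+o(1))J/T]$ in this range. At fixed $T$, the vortex density is at least proportional to $e^{-E/T}$ as $E\to\infty$, which is the activation factor of a single core.

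Our proof requires the vortices to be dilute on the scale $R$. It does not reach $E=0$, the biquadratic model, or the triangular lattice antiferromagnet, and we have not evaluated $C_0$. Some restriction on the couplings is to be expected, since a first-order vorticity transition has been observed elsewhere in the phase diagram of the $RP^2$ gauge model \cite{Cat}. Thus we do not decide whether the biquadratic model is singular at $T/\tilde J\simeq0.25$. We do show that such a singularity, if it exists, cannot follow from the symmetry and topology of the order parameter alone. Extending the result to small core energies would require control of the tightly bound vortex pairs that are numerous within one spin correlation length.

\begin{thebibliography}{99}
\bibitem{KM} H.~Kawamura and S.~Miyashita, J. Phys. Soc. Jpn. \textbf{53}, 4138 (1984).
\bibitem{KYO} H.~Kawamura, A.~Yamamoto, and T.~Okubo, J. Phys. Soc. Jpn. \textbf{79}, 023701 (2010).
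\bibitem{OK} T.~Okubo and N.~Kawashima, arXiv:2112.15053.
\bibitem{Has} M.~Hasenbusch, Phys. Rev. D \textbf{53}, 3445 (1996).
\bibitem{Cat} S.~M.~Catterall, M.~Hasenbusch, R.~R.~Horgan, and R.~Renken, arXiv:hep-lat/9801032.
\bibitem{UO} A.~Ueda and M.~Oshikawa, arXiv:2202.07042.
\bibitem{Bur} L.~Burgelman, L.~Devos, B.~Vanhecke, F.~Verstraete, and L.~Vanderstraeten, arXiv:2202.07597.
\bibitem{OAI} OpenAI, \textit{Exponential decay in two-dimensional classical $O(n)$ models}, preprint, github.com/openai/math (2026).
\bibitem{DHY} J.~Ding, F.~Huang, and P.~Yang, arXiv:2611.04908.
\bibitem{Pei} Y.~R.~Pei, arXiv:2611.01532.
\bibitem{Osh} M.~Oshikawa, arXiv:2610.41256.
\bibitem{vES} A.~C.~D.~van Enter and S.~B.~Shlosman, Commun. Math. Phys. \textbf{255}, 21 (2005).
\bibitem{SSD} S.~Solomon, Y.~Stavans, and E.~Domany, Phys. Lett. B \textbf{112}, 373 (1982).
\bibitem{O4} OpenAI, manuscript on the mass of the two-dimensional $O(4)$ model, github.com/openai/math (2026), Sec.~3, as cited in Ref.~\citen{Pei}.
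\bibitem{Weg} F.~J.~Wegner, J. Math. Phys. \textbf{12}, 2259 (1971).
\bibitem{PS} S.~A.~Pirogov and Ya.~G.~Sinai, Theor. Math. Phys. \textbf{25}, 1185 (1975).
\bibitem{BI} C.~Borgs and J.~Z.~Imbrie, Commun. Math. Phys. \textbf{123}, 305 (1989).
\bibitem{Dun} F.~Dunlop, Commun. Math. Phys. \textbf{49}, 247 (1976).
\bibitem{KPV} H.~Kunz, C.-E.~Pfister, and P.-A.~Vuillermot, J. Phys. A \textbf{9}, 1673 (1976).
\bibitem{Gin} J.~Ginibre, Commun. Math. Phys. \textbf{16}, 310 (1970).
\bibitem{FKG} C.~M.~Fortuin, P.~W.~Kasteleyn, and J.~Ginibre, Commun. Math. Phys. \textbf{22}, 89 (1971).
\bibitem{Wol} U.~Wolff, Phys. Rev. Lett. \textbf{62}, 361 (1989).
\bibitem{CC} M.~Campbell and L.~Chayes, J. Phys. A \textbf{31}, L255 (1998).
\bibitem{OP} E.~Olivieri and P.~Picco, J. Stat. Phys. \textbf{59}, 221 (1990).
\bibitem{KP} R.~Koteck\'y and D.~Preiss, Commun. Math. Phys. \textbf{103}, 491 (1986).
\end{thebibliography}

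\end{document}
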